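\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bd}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A characterization of intersection Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman proved that the intersection Alexander polynomials of a PL knot $S^{n-2}\subset S^n$, not necessarily locally flat, satisfy duality and normalization conditions. We determine exactly which polynomials occur, for all perversities simultaneously and for every $n\geq 4$. There is one further necessary condition, a divisibility between the polynomials of different perversities, and the three conditions together are sufficient. The families that occur are parametrized by $3\cdot 2^{n-4}-1$ independent polynomials. The knots that realize them are built by products and iterated cones from classical knots with two complementary slice disks.
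\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\cong S^{n-2}\subset S^n$ be an oriented PL knot, which need not be locally flat. Linking with $K$ defines a local system on $S^n-K$ with stalk $\Gamma=\Q[t,t^{-1}]$. Cappell and Shaneson \cite{CS} showed that the resulting intersection homology modules $IH_i^{\bar p}(S^n;\Gamma)$ are finitely generated torsion modules. Their orders $I\lambda_i^{\bar p}$ are the \emph{intersection Alexander polynomials} of $K$. Here $\bar p$ is either a traditional perversity, with $\bar p(2)=0$, or a superperversity, with $\bar p(2)=1$. Only the range $0<i<n-1$ is of interest, as the other polynomials do not depend on $K$.

For locally flat knots these are the ordinary Alexander polynomials, which Levine \cite{L} characterized completely. Friedman \cite{F2} proved that Levine's duality and normalization conditions have analogues for the intersection Alexander polynomials of an arbitrary PL knot. He also restricted their prime factors in terms of the link knots of the strata. Divisibility theorems of that kind were later obtained for complex hypersurfaces by Maxim \cite{Ma} and Liu \cite{Li}.

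The closest work on realization is \cite{F1}. There Friedman characterized the ordinary Alexander polynomials and subpolynomials of knots with point singularities for $n\neq5$, and these determine the intersection Alexander polynomials of a knot with one singular point \cite[Proposition 7.2]{F2}. For larger singular sets he obtained partial realization results by spinning and suspension. We know of no earlier characterization for general PL knots. We give one here, and it describes the polynomials of all perversities of a knot at the same time.

Some notation is needed to state it. We write $\sim$ for equality up to units of $\Gamma$, and $\bar f(t)=f(t^{-1})$. Let $\A$ be the multiplicative monoid of polynomials of \emph{Alexander type}: the similarity classes containing some $f\in\Z[t,t^{-1}]$ with $f(1)=\pm1$. For a word $w$ in two letters $U$ and $V$, let $w^*$ be the word obtained by exchanging the letters. Let $v_w(k)$ be the number of $V$'s among the first $k-3$ letters of $w$, with $v_w(2)=v_w(3)=0$. To a perversity $\bar p$ we assign the unique word $w=w(\bar p)$ of length $n-3$ with
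\begin{equation}\label{E:word}
v_w(k)=\min\bigl(k-3,\ \max(0,\ k-2-\bar p(k))\bigr),\qquad 3\leq k\leq n.
\end{equation}
Every word of length $n-3$ arises, from the traditional perversity $\bar p_w(k)=k-2-v_w(k)$.

\begin{theorem}[Theorems \ref{T:nec} and \ref{T:suff}]\label{T:main}
Let $n\geq4$. For $0<i<n-1$, the polynomial $I\lambda_i^{\bar p}$ of a PL knot $S^{n-2}\subset S^n$ depends on $\bar p$ only through $w=w(\bar p)$; denote it by $I\lambda_i^w$. Let $(f_i^w)$ be a family of polynomials indexed by $0<i<n-1$ and the words $w$ of length $n-3$. There is a PL knot with $I\lambda_i^w\sim f_i^w$ for all $i$ and $w$ if and only if:
\begin{enumerate}
\item[(1)] each $f_i^w$ is of Alexander type;
\item[(2)] $f_i^w(t)\sim f_{n-1-i}^{w^*}(t^{-1})$;
\item[(3)] $f_i^{w'}$ divides $f_i^w$ whenever, for all $k$,
\[
\min(v_w(k),i-1)=\min(v_{w'}(k),i-1)\quad\text{and}\quad \min(v_w(k),i)\geq\min(v_{w'}(k),i).
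\]
\end{enumerate}
\end{theorem}

Conditions (1) and (2) are Friedman's, rewritten in terms of words. The necessity of (3) is elementary, and the substance of the theorem is sufficiency. No extra condition appears in the middle dimension, in contrast with \cite{L} and \cite{F1}, and no dimension $n\geq4$ is exceptional.

As an example take $n=5$. By (2), the family is determined by the ordinary polynomials $\lambda_i=I\lambda_i^{VV}$ and the polynomials $\kappa_i=I\lambda_i^{VU}$, $i=1,2,3$. The theorem says that the only constraints on these six elements of $\A$ are
\[
\kappa_1\sim\lambda_1,\qquad \kappa_2\mid\lambda_2,\qquad \lambda_3\mid\kappa_3\mid\bar\lambda_1 .
\]

The paper is organized as follows. In Section \ref{S:alg} we solve conditions (1)--(3) by factoring any solution into \emph{elementary families}. Section \ref{S:conv} fixes conventions and states the results that we quote. Section \ref{S:nec} proves necessity.

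In Section \ref{S:patterns} we associate a singular knot to any sphere with a labelled cell decomposition, and we split its intersection homology into two summands that can be computed separately. In Section \ref{S:elem} we define such spheres by a recursion on words and show that they realize the elementary families.

Section \ref{S:real} completes the proof and draws three consequences. A locally flat knot has only $\lfloor (n-1)/2\rfloor$ independent Alexander polynomials. For general knots the number grows exponentially:

\begin{corollary}[Corollary \ref{C:count}]
For $n\geq 4$, the families of intersection Alexander polynomials of PL knots in $S^n$ form a monoid isomorphic to a product of $3\cdot2^{n-4}-1$ copies of $\A$.
\end{corollary}

For a single perversity, almost nothing of Levine's symmetry remains:

\begin{corollary}[Corollary \ref{C:single}]
Fix $n\geq4$ and $\bar p$. Elements $f_1,\dots,f_{n-2}$ of $\A$ are the polynomials $I\lambda_i^{\bar p}$ of some PL knot in $S^n$ if and only if $\bar f_{n-2}\mid f_1$ when $\bar p(4)\leq1$, and $f_1\mid \bar f_{n-2}$ when $\bar p(4)\geq2$.
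\end{corollary}

Finally, Corollary \ref{C:invisible} shows that a knot with trivial ordinary Alexander polynomials can have nontrivial intersection Alexander polynomials exactly when $n\geq 6$.

\section{Algebra of words and polynomials}\label{S:alg}

The order of a finitely generated torsion $\Gamma$-module is the product of its torsion coefficients. Orders multiply in short exact sequences. By Gauss's lemma, $\A$ contains every divisor of each of its elements.

Throughout, $n\geq4$ and $N=n-3$. For a word $z$, we write $|z|$ for its length and $u(z)$, $v(z)$ for the numbers of $U$'s and $V$'s in it. The notation $z\preceq w$ means that $w$ begins with $z$.

A \emph{stem} is a word $s$ with $|s|<N$ that is empty or ends in $V$. Put $m(s)=N-|s|$. If $|w|=N$ and $s\preceq w$, let $b_s(w)$ be the number of consecutive $U$'s that immediately follow $s$ in $w$. For $0\leq a\leq m(s)$ set
\[
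W(s,a)=\{w:\ |w|=N,\ s\preceq w,\ b_s(w)\leq a\}.
\]
In particular, $W(s,m(s))$ consists of all words of length $N$ that begin with $s$.

For $g\in\A$, the \emph{elementary family} $E_{s,a}(g)$ has as its $(i,w)$ entry the product of
\begin{align*}
&g, &&\text{if } i=v(s)+1 \text{ and } w\in W(s,a),\\
&\bar g, &&\text{if } i=n-2-v(s) \text{ and } w^*\in W(s,a).
\end{align*}
A factor whose condition fails is replaced by $1$. Elementary families clearly satisfy (2). Families are multiplied entry by entry.

Call a pair $(i,w)$ \emph{low} if the first $N-1$ letters of $w$ include at least $i-1$ $V$'s. Equivalently, $w$ begins with a stem $s$ with $v(s)=i-1$; this stem is unique. The pair $(n-1-i,w^*)$ is low when the same letters include at least $N+1-i$ $U$'s, that is, at most $i-2$ $V$'s. So \emph{exactly one of $(i,w)$ and $(n-1-i,w^*)$ is low}.

\begin{lemma}\label{L:factor}
A family satisfying (1)--(3) equals $\prod_{s,a}E_{s,a}(g_{s,a})$ for unique $g_{s,a}\in\A$.
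\end{lemma}

\begin{proof}
A family satisfying (2) is determined by its entries at low pairs. Consider a low pair $(i,w)$ with stem $s$, and let $b=b_s(w)$. The second factor in the definition of an elementary family never occurs at a low pair. So the entry of the product at $(i,w)$ is $\prod_{a\geq b}g_{s,a}$.

Now let $(f_i^w)$ satisfy (1)--(3). The function $\min(v_w,i-1)$ depends only on $s$. The function $\min(v_w,i)$ depends only on $s$ and $b$, and it is nonincreasing in $b$. By (3), $f_i^w$ is a polynomial $F_{s,b}$ depending only on $s$ and $b$, and $F_{s,b+1}\mid F_{s,b}$. Every value $0\leq b\leq m(s)$ occurs. With $F_{s,m(s)+1}=1$, the equations $F_{s,b}=\prod_{a\geq b}g_{s,a}$ have the unique solution $g_{s,a}=F_{s,a}/F_{s,a+1}$, which lies in $\A$.
\end{proof}

\section{Conventions on intersection homology}\label{S:conv}

A perversity satisfies $\bar p(k)\leq\bar p(k+1)\leq\bar p(k)+1$ and $\bar p(2)\in\{0,1\}$. We stratify $S^n$ so that the singular locus is $K$ and the links of the strata are knots; the skeleta of a triangulation of $K$ will do. As in \cite{CS,F2}, $IH_i^{\bar p}$ is the hypercohomology in degree $n-i$ of the Deligne sheaf \cite{GM,Bo}. We quote the following from \cite[Theorems 5.1 and 6.1, Corollary 6.2]{F2}. The first part rests on the superduality theorem of \cite{CS}.

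\begin{theorem}[Friedman]\label{T:F}
Let $K\subset S^n$ be a PL knot.
\begin{enumerate}
\item[(a)] If $\bar p(k)+\bar q(k)=k-1$ for all $k\geq2$, then $I\lambda_i^{\bar p}(t)\sim I\lambda^{\bar q}_{n-1-i}(t^{-1})$.
\item[(b)] For every $\bar p$ and $0<i<n-1$, $I\lambda_i^{\bar p}$ is of Alexander type.
\item[(c)] If $\bar p$ is traditional, then $I\lambda_0^{\bar p}\sim t-1$, and $I\lambda_i^{\bar p}\sim1$ for $0\neq i\geq n-1$.
\end{enumerate}
\end{theorem}

For traditional perversities, the modules are independent of the stratification with singular locus $K$, and they can be computed from singular chains \cite{Ki,F3}. A singular $d$-simplex is allowable if the preimage of each stratum of codimension $k$ lies in its $(d-k+\bar p(k))$-skeleton. This definition makes sense on any filtered space whose strata have been assigned codimensions, with a local system given on the stratum of codimension $0$.

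In that generality the theory is invariant under stratum-preserving homotopy equivalences, satisfies excision, and obeys the \emph{cone formula} \cite[\S2]{F3}. The formula says that if $L$ is compact and the vertex of the cone $cL$ has codimension $k$, then $IH_i^{\bar p}(L)\to IH_i^{\bar p}(cL)$ is an isomorphism for $i\leq k-2-\bar p(k)$, and $IH_i^{\bar p}(cL)=0$ for larger $i$.

From now on \emph{all coefficients are in the local system with stalk $R=\Gamma[(t-1)^{-1}]$} unless stated otherwise. Localization is exact and commutes with hypercohomology on compact spaces, so it commutes with the formation of these modules. By Theorem \ref{T:F}(b), it does not change the modules of a knot in degrees $0<i<n-1$. Its advantage is that a meridian circle becomes acyclic. We record three consequences for traditional perversities.

First, for a knot $L$ in $S^{k-1}$, Theorem \ref{T:F}(c) gives
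\begin{equation}\label{E:range}
IH_i^{\bar p}(L)=0\quad\text{unless}\quad 1\leq i\leq k-3.
\end{equation}
This includes the pairs $(S^1,\emptyset)$ and $(S^2,S^0)$, which are acyclic.

Second, the intersection homology of a locally flat ball or sphere pair is the homology of its complement. Indeed, both theories vanish on a standard neighborhood of a point of the submanifold, they agree away from it, and the usual Mayer--Vietoris argument applies; compare \cite[Proposition 7.1]{F2}.

Third, unknotted ball and sphere pairs are therefore acyclic. Every PL knot has locally flat points. Mayer--Vietoris shows that the intersection homology of a connected sum taken at such points is the direct sum of the intersection homologies of the summands.

\section{Duality and divisibility properties}\label{S:nec}

\begin{proposition}\label{P:word}
Let $\bar p$ be any perversity and $w=w(\bar p)$. Then $IH_*^{\bar p}(S^n)\cong IH_*^{\bar p_w}(S^n)$. For $w=V^N$ this is $H_*(S^n-K)$.
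\end{proposition}

\begin{proof}
Let $O_k$ be the union of the strata of codimension less than $k$, and let $j:O_k\to O_{k+1}$ be the inclusion. Suppose inductively that the Deligne sheaves of $\bar p$ and $\bar p_w$ are isomorphic on $O_k$, and call this sheaf $\mathcal P$. On $O_{k+1}$ they are $\tau_{\leq\bar p(k)}Rj_*\mathcal P$ and $\tau_{\leq\bar p_w(k)}Rj_*\mathcal P$. Neither truncation affects $O_k$, since perversities are nondecreasing.

At a point of codimension $k$ with link $L$, the stalk cohomology of $Rj_*\mathcal P$ in degree $q$ is $IH^{\bar p_w}_{k-1-q}(L)$. By \eqref{E:range} it vanishes unless $2\leq q\leq k-2$. For $k=2$ it vanishes altogether. For $k\geq3$, formula \eqref{E:word} says that $\bar p_w(k)$ is the integer in $[1,k-2]$ nearest to $\bar p(k)$. In either case the two truncations agree, which completes the induction.

If $w=V^N$, then $\bar p_w\leq1$, so all stalks along $K$ vanish. The Deligne sheaf is then the local system extended by zero, and its hypercohomology in degree $n-i$ is $H_c^{n-i}(S^n-K)\cong H_i(S^n-K)$.
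\end{proof}

We write $IH_*^w$ for $IH_*^{\bar p_w}$.

\begin{theorem}\label{T:nec}
The polynomials $I\lambda_i^{\bar p}$, $0<i<n-1$, of a PL knot depend only on $w(\bar p)$, and they satisfy (1)--(3).
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{P:word}, and (1) is Theorem \ref{T:F}(b). If $\bar p(k)+\bar q(k)=k-1$, then the numbers $k-2-\bar p(k)$ and $k-2-\bar q(k)$ have sum $k-3$. So $w(\bar q)=w(\bar p)^*$, and (2) follows from Theorem \ref{T:F}(a).

A $d$-simplex is allowable for $\bar p_w$ when the preimage of each stratum of codimension $k$ lies in its $(d-2-v_w(k))$-skeleton. Skeleta of negative dimension are empty, so this condition depends only on the function $\min(v_w,d-1)$. It becomes weaker as that function decreases. Under the hypothesis of (3), then, $w$ and $w'$ have the same allowable $i$-cycles, and every $(i+1)$-simplex allowable for $w$ is allowable for $w'$. Thus $IH_i^{w'}$ is a quotient of $IH_i^w$.
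\end{proof}

\section{Knots built from patterns}\label{S:patterns}

We write $M[j]$ for a module $M$ placed in degree $j$. If $x$ is one of the letters $U$ and $V$, then $x^*$ is the other.

\subsection{The initial knot}

The knots in the next lemma are of a kind familiar from Sumners' study of doubly slice knots \cite{Su}. We claim no novelty for the lemma, and we prove it in the form that we need.

\begin{lemma}\label{L:seed}
For each $f\in\A$ there is a knot $J\subset S^3$ bounding locally flat disks $\Delta_U,\Delta_V\subset D^4$ with the following properties. We have $H_*(D^4-\Delta_x)=M_x[1]$, where $M_U$ has order $f$ and $M_V$ has order $\bar f$. The inclusions induce an isomorphism $H_*(S^3-J)\to (M_U\oplus M_V)[1]$.
\end{lemma}

\begin{proof}
Normalize $f$ as $1+c_1(t-1)+\dots+c_g(t-1)^g$ with $c_j\in\Z$. Let $-A$ be the companion matrix of $y^g+c_1y^{g-1}+\dots+c_g$. Then $f=\det(I+(t-1)A)$.

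Begin with the standard genus $g$ Seifert surface of the unknot, a disk with bands $a_1,b_1,\dots,a_g,b_g$. Let $F_a$ be the disk together with the $a$-bands, and define $F_b$ likewise. Each is isotopic to a surface lying in a plane. Pushing a finger of $b_l$ through $a_j$ changes the linking of their cores by $\pm1$, with either sign available. It does not change the isotopy class of $F_a$ or of $F_b$. By such moves we obtain a surface $F$ with Seifert matrix
\[
\Theta=\begin{pmatrix}0&A\\ A^T-I&0\end{pmatrix}.
\]
Let $J=\bd F$. The matrix $t\Theta-\Theta^T$ presents $H_1(S^3-J)$, with generators given by small circles $\alpha_j$ and $\beta_j$ around the bands $a_j$ and $b_j$. Its two nonzero blocks have determinants similar to $f$ and $\bar f$. Hence $H_1(S^3-J)=M_\alpha\oplus M_\beta$, where the summands are generated by the $\alpha_j$ and by the $\beta_j$, and their orders are $f$ and $\bar f$ in some order. The homology in other degrees is zero.

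Cutting the $b$-bands turns $J$ into $\bd F_a$, a trivial link of $g+1$ components. Capping off this link gives a ribbon disk for $J$, with exterior $C$. Each $\beta_j$ is null-homotopic in $C$. The space $C$ is a homology circle with the homotopy type of a $2$-complex, so its homology over $R$ is torsion and lies in degree $1$. Also $H_*(\bd C)=H_*(S^3-J)$. Poincar\'e duality gives $H_1(C,\bd C)=0$ and an exact sequence
\[
0\to\overline{\operatorname{Ext}_R(H_1(C),R)}\to H_1(S^3-J)\to H_1(C)\to0,
\]
where the bar denotes the conjugate module. The outer terms have equal dimension over $\Q$. So the kernel of the surjection has the same dimension as $M_\beta$, which it contains, and therefore equals $M_\beta$.

Cutting the $a$-bands instead gives a second disk, for which the kernel is $M_\alpha$. Name the two disks so that $M_U$ has order $f$.
\end{proof}

Fix $f$, $J$, $\Delta_U$ and $\Delta_V$. In products, $J$ and $\Delta_x$ will stand for the pairs $(S^3,J)$ and $(D^4,\Delta_x)$.

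\subsection{Patterns}

A \emph{ball complex} is a compact polyhedron decomposed into finitely many PL balls, its cells, with disjoint interiors and such that the boundary of each cell is a union of cells. We identify a cell with the subcomplex of its faces. The empty complex counts as the sphere of dimension $-1$. We use standard facts about PL balls, spheres and collars from \cite{RS}.

A \emph{pattern} is a ball complex $T$ together with two disjoint subcomplexes $T_U$ and $T_V$. The cells of $T_x$ have \emph{type $x$}, and the remaining cells are \emph{conical}. A subcomplex of a pattern is again a pattern.

To each pattern we assign a filtered pair of polyhedra $K(T)$, which contains $K(T')$ for every subcomplex $T'$. We refer to the subspace of the pair as the knot, and to the rest as the complement. Put $K(\emptyset)=J$ and
\[
K(T_x)=(J\times cT_x)\cup_{J\times T_x}(\Delta_x\times T_x),
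\]
where $cT_x$ is the closed cone and $K(\emptyset)$ lies over its vertex. Glue $K(T_U)$ and $K(T_V)$ along $K(\emptyset)$. In this part the knot is assigned codimension $2$.

Next attach the conical cells $\sigma$ in order of increasing dimension, letting $K(\sigma)$ be the closed cone on the pair $K(\bd\sigma)$. Its vertex is assigned codimension $\dim\sigma+4$, and its other points inherit their codimensions from $K(\bd\sigma)$. This step is the Alexander trick, applied one cell at a time. When $T$ consists of one conical vertex and one vertex of type $U$, the result is a singular $2$-sphere in $S^4$ of the kind considered by Fox and Milnor \cite{FM}.

\begin{lemma}\label{L:geom}
\begin{enumerate}
\item[(a)] For each cell $\sigma$, $K(\sigma)$ is a PL ball pair whose boundary is $K(\bd\sigma)$. The boundary has a collar respecting the filtration.
\item[(b)] If $T$ is a PL $m$-sphere, then $K(T)$ is a PL knot in $S^{m+4}$. Its filtration is a stratification, and the assigned codimensions are the actual ones.
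\item[(c)] The complement in $K(T)$ is a homology circle, whose first homology is generated by a meridian of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sigma$ has type $x$. There is a PL homeomorphism $c\sigma\cong\sigma\times[0,1]$ taking $\sigma$ to $\sigma\times0$ and $c\bd\sigma$ to the rest of the boundary. It identifies $K(\sigma)$ with the product of $\sigma$ and $\Delta_x\cup (J\times[0,1])$. This is a locally flat ball pair with boundary $K(\bd\sigma)$, so (a) holds for $\sigma$.

By induction on the cells we construct PL homeomorphisms from the total space of $K(T)$ to the join $S^3*T$, compatibly with subcomplexes. If this has been done for $\bd\sigma$, then the total space of $K(\bd\sigma)$ is a sphere. So that of $K(\sigma)$ is a ball, whether or not $\sigma$ is conical, and the homeomorphism of boundaries extends to a homeomorphism onto the ball $S^3*\sigma$. A separate induction of the same form identifies the knot in $K(T)$ with $S^1*T$. This proves the first sentence of (b). It also proves (a), since the base of a cone has a filtered collar.

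To see that the filtration is a stratification, let $\sigma$ be a cell or the empty cell. Put $K^\circ(\sigma)=K(\sigma)-K(\bd\sigma)$, with $K^\circ(\emptyset)=K(\emptyset)$. These sets partition $K(T)$. Let $\lk(\sigma,T)$ be the order complex of the cells that properly contain $\sigma$. It is the link of a simplex in the barycentric subdivision of $T$, so it is a PL sphere when $T$ is one.

We claim that $K^\circ(\sigma)$ has a filtered neighborhood $K^\circ(\sigma)\times c\lk(\sigma,T)$, with the second factor unfiltered, compatibly with the subcomplexes containing $\sigma$. Starting from $\sigma$, attach the other cells $\tau$ one at a time. Nothing changes unless $\tau\supset\sigma$. In that case $\lk(\sigma,\tau)$ is a ball bounded by $\lk(\sigma,\bd\tau)$, so
\[
c\lk(\sigma,\tau)\cong c\lk(\sigma,\bd\tau)\times[0,1].
\]
The collar of $K(\bd\tau)$ in $K(\tau)$ then extends the neighborhood as required.

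If $T$ is a sphere, the claim shows that $K(T)$ is locally the product of $K^\circ(\sigma)$ with a Euclidean space. Now $K^\circ(\sigma)$ is either a locally flat manifold pair or the open cone on $K(\bd\sigma)$, and in the latter case its dimension is the codimension assigned to its vertex. So (b) follows by induction on $m$.

The inclusion $K(\bd\sigma)\subset K(\sigma)$ induces an isomorphism on the integral homology of the complements. For conical $\sigma$ it is a homotopy equivalence of complements. Otherwise both complements are homology circles generated by a meridian. Part (c) follows by Mayer--Vietoris.
\end{proof}

By (c), the local system of $J$ extends over the complement in each $K(T)$. When $T$ is a sphere, we orient the knot so that this extension is its standard local system.

Fix a word $w$ of length $N$, and extend it arbitrarily to an infinite word so that $v_w(k)$ is defined for all $k$. Set
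\[
H(T)=IH_*^w(K(T)).
\]
Thus $H(\emptyset)=(M_U\oplus M_V)[1]$. These graded modules have three basic properties.

\begin{enumerate}
\item[(H1)] Any two subcomplexes of a pattern have a natural Mayer--Vietoris sequence.
\item[(H2)] If $\sigma$ is conical and $k=\dim\sigma+4$, then $H_i(\bd\sigma)\to H_i(\sigma)$ is an isomorphism for $i\leq v_w(k)$, and $H_i(\sigma)=0$ for $i>v_w(k)$.
\item[(H3)] If $T=T_x$ is contractible, then $H(\emptyset)\to H(T)$ is the projection onto $M_x[1]$.
\end{enumerate}

For (H1), the collar and excision show that attaching a cell $\sigma$ to a subcomplex $T'$ gives $H(\sigma,\bd\sigma)\cong H(T'\cup\sigma,T')$. Induction on cells and the five lemma give $H(T_1,T_1\cap T_2)\cong H(T_1\cup T_2,T_2)$, which yields the sequence. Property (H2) is the cone formula. For (H3), $cT$ deformation retracts to $T$ and $T$ to a point. So the inclusion $K(\emptyset)\subset K(T)$ is equivalent, up to stratum-preserving homotopy, to $J\subset\Delta_x$, and Lemma \ref{L:seed} applies.

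\subsection{Splitting the intersection homology}

The \emph{$x$-cap} $T^x$ of a pattern $T$ is the cone $p*T$ on a new vertex $p$. Its cells are $p$, the cells $\sigma$ of $T$, and the cones $p*\sigma$. We set
\[
(T^x)_x=p*T_x,\qquad (T^x)_{x^*}=T_{x^*}.
\]
So $p$ has type $x$, and $p*\sigma$ is conical unless $\sigma$ has type $x$. Define
\[
H^x(T)=H(T^x),
\]
and let $\rho_x:H(T)\to H^x(T)$ be induced by inclusion. Capping commutes with unions and intersections of subcomplexes. Hence $H^x$ satisfies (H1), and $\rho_x$ commutes with the Mayer--Vietoris sequences.

\begin{proposition}\label{P:split}
For every pattern $T$, the natural map
\[
(\rho_U,\rho_V):H(T)\to H^U(T)\oplus H^V(T)
\]
is an isomorphism. Moreover, $H^x(T)\to H^x(T^x)$ is an isomorphism and $H^{x^*}(T^x)=0$.
\end{proposition}

\begin{proof}
We prove the first assertion by induction on the number of cells. For $T=\emptyset$ it follows from (H3). By (H1) and the five lemma, it remains to treat a single cell $T=\sigma$, assuming the result for $S=\bd\sigma$. The cap $\sigma^x$ is then the single cell $p*\sigma$, with boundary $\sigma\cup_S S^x$.

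Suppose that $\sigma$ has type $x$. The patterns $\sigma$, $S^x$ and $\sigma^x$ are contractible and entirely of type $x$. By (H3), the maps $H(\sigma)\to H(\sigma^x)\leftarrow H(S^x)$ are isomorphisms. It remains to show that $H(\sigma^{x^*})=0$. The isomorphisms just found, together with the inductive hypothesis, show that $H(S)\to H(\sigma)\oplus H(S^{x^*})$ is an isomorphism. Therefore $H(\sigma\cup S^{x^*})=0$. The cell $\sigma^{x^*}$ is conical, so $H(\sigma^{x^*})=0$ by (H2).

Suppose instead that $\sigma$ is conical. Let $k=\dim\sigma+4$ and $d=v_w(k)$. For either letter $x$, consider the exact sequence
\[
H_i(S)\to H_i(\sigma)\oplus H_i(S^x)\to H_i(\sigma\cup S^x)\to H_{i-1}(S).
\]
For $i\leq d+1$ the last map is zero, because $H_{i-1}(S)$ injects into $H_{i-1}(\sigma)$. For $i\leq d$ we have $H_i(S)\cong H_i(\sigma)$, so $H_i(S^x)\to H_i(\sigma\cup S^x)$ is an isomorphism. For $i=d+1$ we have $H_i(\sigma)=0$, and $H_i(S)\to H_i(S^x)$ is onto by induction. So $H_{d+1}(\sigma\cup S^x)=0$.

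Since $d\leq v_w(k+1)\leq d+1$, applying (H2) to the conical cell $p*\sigma$ shows that $H^x_i(S)\to H^x_i(\sigma)$ is an isomorphism for $i\leq d$, and that $H_i^x(\sigma)=0$ for $i>d$. The same statements hold for $H$ itself. So the result for $S$ implies the result for $\sigma$.

For the last assertion, naturality shows that $H(T)\to H(T^x)$ is the direct sum of the two maps $H^y(T)\to H^y(T^x)$, $y=U,V$. But this map is $\rho_x$, which is onto and has as its kernel the summand $H^{x^*}(T)$. So the map for $y=x$ is an isomorphism, and the map for $y=x^*$ is both zero and onto.
\end{proof}

In particular, each $H^x$ satisfies (H2), and $H^x(\emptyset)=M_x[1]$.

\section{Elementary knots}\label{S:elem}

\subsection{Fillings}

Let $X$ be a pattern that is a PL sphere. A \emph{filling} of $X$ is a pattern $P$ that is a PL ball with boundary $X$. Both caps of $X$ are fillings. So is the pattern $e(X)$ obtained by attaching one conical cell along $X$. Different fillings are understood to meet only in $X$, so the union of two of them is a sphere.

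Given fillings $P$ and $Q$, put $e=e(X)$ and define
\[
\langle P,Q\rangle=e(P\cup e)\cup_{e}e(Q\cup e).
\]
This is a union of two balls along a common face, and it is a filling of $P\cup Q$.

We say that a filling $P$ \emph{keeps} $H^x$ if $H^x(X)\to H^x(P)$ is an isomorphism, and that it \emph{kills} $H^x$ if $H^x(P)=0$. If $H^x(X)=0$, these conditions coincide.

\begin{lemma}\label{L:fill}
Suppose that $H^x(X)=M[j]$, where $M$ may be zero, and let $k=\dim X+5$. Let $P$ and $Q$ be fillings of $X$, each of which keeps or kills $H^x$.
\begin{enumerate}
\item[(a)] $X^x$ keeps $H^x$, and $X^{x^*}$ kills it. The filling $e(X)$ keeps $H^x$ if $j\leq v_w(k)$, and kills it otherwise.
\item[(b)] $H^x(P\cup Q)$ is $M[j]$ if both fillings keep, $M[j+1]$ if both kill, and $0$ if one keeps and the other kills.
\item[(c)] The filling $\langle P,Q\rangle$ of $P\cup Q$ keeps $H^x$ if $j\leq v_w(k)$, and kills it otherwise.
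\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Proposition \ref{P:split} and (H2), and part (b) is (H1).

For (c), suppose first that $j\leq v_w(k)$. Then $e$ keeps, so $H^x(P)\to H^x(P\cup e)$ is an isomorphism. These modules lie in degree $j\leq v_w(k+1)$, so by (H2) they map isomorphically to $H^x(e(P\cup e))$. The same holds for $Q$. Comparing the Mayer--Vietoris sequences of $P\cup_XQ$ and $\langle P,Q\rangle$ shows that $\langle P,Q\rangle$ keeps.

Now suppose that $j>v_w(k)$. Then $H^x(e)=0$, and by (b) $H^x(P\cup e)$ lies in degree $j+1>v_w(k+1)$. So $H^x(e(P\cup e))=0$, and likewise for $Q$. Hence $H^x(\langle P,Q\rangle)=0$.
\end{proof}

Part (c) is the key to the construction. The cone on $P\cup Q$ would test the perversity in codimension $k+1$, whereas $\langle P,Q\rangle$ tests it in codimension $k$. This delay lets us impose a condition in each of several consecutive codimensions.

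\subsection{The recursion}

For each word $z$ we define a sphere $X(z)$ of dimension $|z|-1$ and, when $z$ is nonempty, a filling $B(z)$ of it. Start with $X(\emptyset)=\emptyset$. Given $z$ and a letter $y$, let $P=X(z)^y$ and
\[
Q=\begin{cases}\text{a second copy of }X(z)^y,&\text{if $z$ is empty or ends in $y$},\\ B(z),&\text{if $z$ ends in $y^*$}.\end{cases}
\]
Then set
\[
X(zy)=P\cup Q,\qquad B(zy)=\langle P,Q\rangle .
\]
For example, $X(V)$ consists of two vertices of type $V$. The filling $B(V)$ is an arc joining them through a conical vertex. The circle $X(VU)$ closes up this arc through a vertex of type $U$. All of its edges are conical.

Let $r(z)$ be the word obtained from $z$ by deleting its final maximal run of equal letters, with $r(\emptyset)=\emptyset$.

\begin{proposition}\label{P:X}
For every word $z$,
\begin{align*}
H^U(X(z))&\cong\begin{cases}M_U[v(z)+1],&r(z)\preceq w,\\0,&\text{otherwise},\end{cases}\\
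H^V(X(z))&\cong\begin{cases}M_V[u(z)+1],&r(z)^*\preceq w,\\0,&\text{otherwise}.\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
Exchanging the two types of cells carries $X(z)$ to $X(z^*)$. If we also exchange $\Delta_U$ and $\Delta_V$, keeping $w$ fixed, then the filtered pairs are unchanged and $H^U$ is exchanged with $H^V$. So it suffices to prove the first formula. In this proof, keeping and killing refer to $H^U$.

We prove the formula by induction on $|z|$, together with the following statement for nonempty $z$.
\begin{quote}
$(\ast)$ $B(z)$ keeps or kills. Suppose that $r(z)\preceq w$. If $z$ ends in $V$, then $B(z)$ keeps when $z\preceq w$ and kills otherwise. If $z$ ends in $U$, then $B(z)$ kills when $z\preceq w$ and keeps otherwise.
\end{quote}
The formula holds for the empty word. Assume both statements for $z$, and consider $zy$. The fillings $P$ and $Q$ each keep or kill, so Lemma \ref{L:fill} applies with $j=v(z)+1$ and $k=|z|+4$.

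If $z$ is empty or ends in $y$, then $r(zy)=r(z)$. Both fillings keep if $y=U$, and both kill if $y=V$. Lemma \ref{L:fill}(b) gives the formula for $zy$.

If $z$ ends in $y^*$, then $r(zy)=z$. When $r(z)\not\preceq w$ we have $z\not\preceq w$, and all the modules vanish, as required. So assume $r(z)\preceq w$. If $y=U$, then $P$ keeps. By $(\ast)$, $H^U(P\cup Q)$ is $M_U[j]$ when $z\preceq w$ and zero otherwise. If $y=V$, then $P$ kills. By $(\ast)$, $H^U(P\cup Q)$ is $M_U[j+1]$ when $z\preceq w$ and zero otherwise. In both cases this is the formula for $zy$.

It remains to prove $(\ast)$ for $zy$. By Lemma \ref{L:fill}(c), $B(zy)$ keeps if the first $|z|+1$ letters of $w$ include at least $v(z)+1$ $V$'s, and kills otherwise. Write $zy=r(zy)y^a$, and suppose that $r(zy)\preceq w$. If $y=V$, the count reaches $v(z)+1$ exactly when the $a$ letters of $w$ after $r(zy)$ are all $V$. If $y=U$, it falls short exactly when those letters are all $U$. In either case the condition on the letters says that $zy\preceq w$.
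\end{proof}

\begin{proposition}\label{P:elem}
Let $s$ be a stem, $0\leq a\leq m(s)$, and $f\in\A$. There is a PL knot in $S^n$ whose family of intersection Alexander polynomials is $E_{s,a}(f)$.
\end{proposition}

\begin{proof}
Let $z=sU^a$ and $i=v(s)+1=v(z)+1$. We will find a sphere $T$ of dimension $n-4$, independent of $w$, with
\begin{equation}\label{E:goal}
\begin{aligned}
H^U(T)&=M_U[i] &&\text{if } w\in W(s,a),\\
H^V(T)&=M_V[n-1-i] &&\text{if } w^*\in W(s,a),
\end{aligned}
\end{equation}
each module being zero when its condition fails. By Lemma \ref{L:geom}(b) and Proposition \ref{P:split}, $K(T)$ is then the required knot.

If $a=m(s)$, take $T=X(z)$. Here $a\geq1$, so $r(z)=s$. Also $u(z)+1=N-v(z)+1=n-1-i$. So \eqref{E:goal} is Proposition \ref{P:X}.

Now let $a<m(s)$, and put $k=|z|+4\leq n$. We first observe that
\begin{equation}\label{E:W}
w\in W(s,a)\iff r(z)\preceq w\ \text{ and }\ v_w(k)\geq i.
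\end{equation}
Indeed, if $a\geq1$ then $r(z)=s$, and both sides say that $s\preceq w$ and that a $V$ occurs among the next $a+1$ letters. If $a=0$, both sides say that $sV\preceq w$.

Let $Y=X(z)^U\cup e(X(z))$, a sphere of dimension $k-4$. The cap keeps $H^U$. By Lemma \ref{L:fill} and \eqref{E:W}, $H^U(Y)$ is $M_U[i]$ if $w\in W(s,a)$, and zero otherwise.

The cap kills $H^V$. So $H^V(Y)$ is $M_V[u(z)+2]$ if $r(z)^*\preceq w$ and $v_w(k)\leq u(z)$, and zero otherwise. Since $v_w(k)+v_{w^*}(k)=|z|+1$, the inequality is equivalent to $v_{w^*}(k)\geq i$. By \eqref{E:W}, the two conditions together say that $w^*\in W(s,a)$. The degree is $u(z)+2=k-1-i$.

Finally, replace $Y$ by the union of two copies of $Y^U$, and repeat this operation $n-k$ times in all. By Lemma \ref{L:fill}, each step raises the dimension by one, leaves $H^U$ unchanged, and raises the degree of $H^V$ by one. The result satisfies \eqref{E:goal}.
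\end{proof}

\section{Realization of intersection Alexander polynomials}\label{S:real}

\begin{theorem}\label{T:suff}
For $n\geq4$, every family satisfying (1)--(3) is the family of intersection Alexander polynomials of a PL knot $S^{n-2}\subset S^n$.
\end{theorem}

\begin{proof}
Factor the family into elementary families by Lemma \ref{L:factor}. Realize each factor by Proposition \ref{P:elem}, and take the connected sum of these knots.
\end{proof}

\begin{corollary}\label{C:count}
The map $(g_{s,a})\mapsto\prod E_{s,a}(g_{s,a})$ is an isomorphism from a product of $3\cdot2^{n-4}-1$ copies of $\A$ onto the monoid of families realized by PL knots in $S^n$.
\end{corollary}

\begin{proof}
Every such product is realized by a connected sum. Every realized family is such a product in exactly one way, by Theorem \ref{T:nec} and Lemma \ref{L:factor}. To count the indices, send $(s,a)$ to $sU^a$. This is a bijection onto the set of words that have length less than $N$, or have length $N$ and end in $U$. There are $2^N-1+2^{N-1}$ of these.
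\end{proof}

\begin{corollary}\label{C:single}
Fix $n\geq 4$ and a perversity $\bar p$. Elements $f_1,\dots,f_{n-2}$ of $\A$ occur as the polynomials $I\lambda_i^{\bar p}$ of a PL knot in $S^n$ if and only if $\bar f_{n-2}\mid f_1$ when $\bar p(4)\leq1$, and $f_1\mid\bar f_{n-2}$ when $\bar p(4)\geq2$.
\end{corollary}

\begin{proof}
The word $w=w(\bar p)$ begins with $V$ exactly when $\bar p(4)\leq1$. By (2) it suffices to treat that case. Condition (3) with $i=1$ gives $I\lambda_1^{w^*}\mid I\lambda_1^w$, and $I\lambda_1^{w^*}$ is the conjugate of $I\lambda_{n-2}^w$. This proves necessity.

Conversely, the family $E_{\emptyset,N}(\bar f_{n-2})\,E_{\emptyset,0}(f_1/\bar f_{n-2})$ has entries $f_1$ at $(1,w)$ and $f_{n-2}$ at $(n-2,w)$. Its other entries for $w$ are trivial. For $2\leq i\leq n-3$, one of the pairs $(i,w)$ and $(n-1-i,w^*)$ is low, and its stem $s$ is nonempty. Multiply by $E_{s,m(s)}(f_i)$ in the first case, and by $E_{s,m(s)}(\bar f_i)$ in the second. Since $w$ and $w^*$ cannot both begin with $s$, this factor contributes $f_i$ at $(i,w)$ and nothing else for $w$. The product is realized by Corollary \ref{C:count}.
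\end{proof}

For the zero perversity, the realization in Corollary \ref{C:single} already follows from \cite{F1}. Our last corollary compares the intersection polynomials with the ordinary Alexander polynomials $\lambda_j$, the orders of the modules $H_j(S^n-K;\Gamma)$.

\begin{corollary}\label{C:invisible}
Let $n\geq6$, $2\leq i\leq n-3$, and $f\in\A$. There are a PL knot in $S^n$ and a traditional perversity $\bar p$ such that $I\lambda_i^{\bar p}\sim f$, while $\lambda_j\sim1$ for all $0<j<n-1$. For $n=4$ or $5$, if all these $\lambda_j$ are trivial, then so are all $I\lambda_j^{\bar p}$ with $0<j<n-1$.
\end{corollary}

\begin{proof}
By Proposition \ref{P:word}, $\lambda_j\sim I\lambda_j^{V^N}$. For $i\leq n-4$, realize $E_{s,m(s)}(f)$ with $s=UV^{i-1}$. For $i=n-3$, realize $E_{s,m(s)}(\bar f)$ with $s=UV$. In both cases $s$ contains both letters, so neither $V^N$ nor $U^N$ begins with $s$. Hence the entries for $V^N$ are trivial.

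For $n\leq5$ every stem is $\emptyset$ or $V$, so $V^N$ lies in every $W(s,a)$. Each $g_{s,a}$ therefore divides $\lambda_1$ or $\lambda_2$, and so is trivial.
\end{proof}

\begin{remark}
We have characterized the orders of the modules $IH_i^{\bar p}(S^n;\Gamma)$, and not their isomorphism types. The proof of Theorem \ref{T:nec} shows that the divisibilities in (3) come from surjections of modules, and we do not know whether this, with duality and normalization, is the only constraint on the modules. We have also placed no bound on the dimension of the singular set. In particular, our results do not address the question left open in \cite{F1} concerning point singularities when $n=5$.
\end{remark}

\end{document}
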